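# Distribution-Independent Estimation of Nested Logit Models in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm for jointly estimating the utility coefficients and dissimilarity parameters of a nested logit model. The likelihood is not concave, and the only previous methods with a global guarantee on it take time exponential in the number of nests. Our algorithm handles a tree of any depth with $K$ nests and $d$ attributes, under any distribution of menus and bounded attributes.

Suppose that we observe $n$ choices from a model whose dissimilarities are at least $1/\kappa$. The algorithm returns a nested logit model with squared Hellinger error $\widetilde O(\min\{\kappa,K\}(d+K)/n)$. For constant $\kappa$ this is minimax optimal up to logarithmic factors. The algorithm also certifies that its average log-likelihood is within $\widetilde O(K(d+K)/n)$ of the global maximum.

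Some assumption on the data is necessary: we show that the maximum is NP-hard to approximate in the worst case. However, if each nest may use its own parameter vector, the algorithm matches the global maximum on every data set. Finally, we show that the population likelihood of a correctly specified model has no spurious stationary points.

## 1 Introduction

The nested logit model [Wil77, DZ78, McF78] is a standard model of discrete choice in economics, transportation and revenue management [Tra09]. It groups similar alternatives into a tree of nests. Each nest has a dissimilarity parameter that controls substitution among its members.

When the dissimilarities are known, the log-likelihood is concave in the utility coefficients [DK93]. In practice they must be estimated as well, and the joint problem is nonconvex. We study the complexity of this joint problem.

**Definition 1.1 (Nested Logit Model).** Fix a rooted tree with $m$ leaves, called *alternatives*, and $K\ge2$ internal nodes, called *nests*. Every nest has at least two children, and $r$ denotes the root. For $R\ge1$ and $\kappa\ge2$, the parameter set is
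$$\Theta=\{(\beta,\lambda):\ \beta\in\mathbb R^d,\ \|\beta\|_2\le R,\ \lambda_r=1,\ 1/\kappa\le\lambda_s\le\lambda_{\mathrm{parent}(s)}\text{ for all nests }s\ne r\}.$$
We view it as a subset of $\mathbb R^p$, where $p=d+K-1$.

A *context* $z$ consists of a nonempty menu of alternatives and an attribute vector $x_j\in\mathbb R^d$, with $\|x_j\|_2\le1$, for each $j$ on the menu. Given $z$, delete every node whose subtree contains no alternative on the menu. For the remaining leaves $j$ and nests $s$, put
$$W_j=\beta\cdot x_j,\qquad W_s=\lambda_s\log\sum_{c\text{ child of }s}e^{W_c/\lambda_s}.$$
A walk starts at the root and moves from $s$ to its child $c$ with probability $P_\theta(c\mid s,z)=e^{(W_c-W_s)/\lambda_s}$. The choice $y\sim P_\theta(\cdot\mid z)$ is the leaf where it ends.

The ordering of the $\lambda_s$ is the usual condition for consistency with random utility maximization. Given observations $(z_i,y_i)_{i=1}^n$, write
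$$L(\theta)=-\sum_{i=1}^n\log P_\theta(y_i\mid z_i),\qquad L^*=\min_{\theta\in\Theta}L(\theta).$$

Existing estimators have one of two limitations.

1. **Exponential running time.** Pham and Mai [PM26] recently gave the first methods with a global guarantee on $L$. For trees of depth two, they certify average error $\varepsilon$ using $(1+C/\varepsilon)^{K-1}$ times a polynomial number of operations, where $C$ depends on the parameter domain. This is polynomial only for a fixed number of nests.
2. **Local or asymptotic guarantees.** Standard software stops at a stationary point of $L$. The classical sequential estimator is tractable and consistent, but its theory concerns a fixed, identified model as $n\to\infty$. It gives no certificate for the likelihood.

We show that the exponential dependence on $K$ can be removed for data drawn from the model, with no assumption of identifiability or conditioning. For arbitrary data, no polynomial-time approximation scheme exists unless $\mathrm P=\mathrm{NP}$.

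### 1.1 Our Results

We begin with the worst case.

**Theorem 1.2 (Hardness for Arbitrary Data).** There is a constant $\varepsilon_0>0$ such that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds on every data set a point $\theta\in\Theta$ with $L(\theta)\le L^*+\varepsilon_0n$. This holds for trees of depth two with $\kappa=2$ and $R=d$.

Our main result concerns i.i.d. samples with an arbitrary distribution of contexts. We measure error by the squared Hellinger distance
$$h^2(P,Q)=\mathbf E_z\Big[1-\sum_y\sqrt{P(y\mid z)Q(y\mid z)}\Big].$$
The notation $\widetilde O$ hides a factor logarithmic in $nmR\kappa/\delta$.

**Theorem 1.3 (Main Result).** There is a deterministic algorithm that runs in time $\mathrm{poly}(n,m,d,\log(R\kappa))$ and returns a point $\widehat\theta\in\Theta$ and a number $\underline L$. On every data set, $\underline L\le L^*$. If the choices are drawn from $P_{\theta^*}$ for some $\theta^*\in\Theta$, then with probability at least $1-\delta$,
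$$h^2(P_{\theta^*},P_{\widehat\theta})+\frac{L(\widehat\theta)-L^*}{n}\le\widetilde O\Big(\min\{\kappa,K\}\,\frac{d+K}{n}\Big),\qquad \frac{L(\widehat\theta)-\underline L}{n}\le\widetilde O\Big(\frac{K(d+K)}{n}\Big).$$

Thus $\widetilde O(K(d+K)/\varepsilon)$ samples suffice to obtain a certified $\varepsilon$-optimal average likelihood in polynomial time.

No estimator has worst-case error below order $(d+K)/n$ (Fact 2.3). The Hellinger rate is therefore optimal up to logarithms when either $\kappa$ or $K$ is constant. We do not know whether the factor $\min\{\kappa,K\}$ can be removed in general.

The hardness in Theorem 1.2 comes from requiring all nests to share one parameter vector. A *spliced model* has a vector $\theta^s\in\Theta$ for each nest $s$, and its walk leaves $s$ according to $P_{\theta^s}(\cdot\mid s,z)$.

**Theorem 1.4 (Matching the Global Maximum).** On every data set and for every $\varepsilon\in(0,1]$, the same algorithm finds, in time $\mathrm{poly}(n,m,d,\log(R\kappa/\varepsilon))$, a spliced model whose negative log-likelihood is at most $L^*+\varepsilon$.

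This gives an agnostic learner for nested logit under the logarithmic loss (Theorem 5.1). Our last result concerns local methods. Call $\theta\in\Theta$ *stationary* for a function $F$ if $\nabla F(\theta)\cdot(\theta'-\theta)\ge0$ for all $\theta'\in\Theta$. Every local minimizer is stationary.

**Theorem 1.5 (No Spurious Stationary Points).** Suppose that the choices are drawn from $P_{\theta^*}$ with $\theta^*\in\Theta$. Every stationary point of $\mathbf E[L]$ is a global minimizer. Moreover, with probability at least $1-\delta$, every stationary point $\theta$ of $L$ satisfies $h^2(P_{\theta^*},P_\theta)\le\widetilde O(\kappa^2(d+K)/n)$.

### 1.2 Technical Overview

A choice determines the whole walk that produced it. Hence $L=\sum_sL_s$, where $L_s$ is the loss on the steps taken out of nest $s$.

**A Separating Hyperplane.** The loss of a step from $s$ to $c$ is $(W_s-W_c)/\lambda_s$. After multiplication by $\lambda_s$, these losses telescope along the walk. As a result, $\sum_s\lambda_sL_s(\theta)$ is jointly convex in $(\beta,\lambda)$.

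Minimizing this function would favor small dissimilarities whatever the data. Instead, we subtract from each $L_s$ its value at the current candidate. The resulting convex function gives a hyperplane through the candidate. The hyperplane keeps every competitor that has smaller loss when the nests are weighted by *the competitor's own* dissimilarities. We can compute it without knowing the competitor, and the construction works in every subtree.

**A List of Candidates.** We run the ellipsoid method with these hyperplanes and record the points it visits. For every competitor, some recorded point is almost as good under that competitor's weights.

**Removing the Weights.** The dissimilarities decrease down the tree, so the unweighted loss is a nonnegative combination of the weighted subtree losses. Consequently, choosing the best candidate separately at each nest does at least as well as every point of $\Theta$, up to $\varepsilon$. This yields both the spliced model and the lower bound $\underline L$.

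To obtain a single parameter vector we use the randomness of the data. With high probability, no parameter improves much on the truth on *any* set of nests. A candidate therefore cannot offset a large loss at some nests by a large gain at others.

### 1.3 Prior Work

**Nested Logit Estimation.** The sequential estimator [Ame78, McF81] fits ordinary logit models from the leaves upward. It is consistent when each stage is identified, and a Newton-type step makes it asymptotically efficient in regular models [BS89]. Fitting $\beta/\lambda_s$ separately in each bottom nest uses up to order $dK$ coefficients, and the fits need not correspond to one point of $\Theta$. When market shares are observed, the model can be inverted to a linear equation [Ber94]. Here we see only one choice per context.

The closest work is [PM26], which combines a conic formulation for fixed dissimilarities (see also [PMH25]) with branch-and-bound. Its guarantee holds for all data sets, and Theorem 1.2 shows that such a guarantee cannot be made polynomial in $K$. Lin, Yin and Liu [LYL26] jointly estimate utilities and a tree-structured perturbation. Their consistency theorem assumes a global solution of a bilevel problem, while their algorithm guarantees stationarity. Learning the tree itself [ABJ20, YMZ26] is a separate problem, which we do not address.

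**Nonconvex Learning from Separating Directions.** We use the scheme of generating a list of candidates from a separating direction and then selecting among them. It has been applied to generalized linear models in [KS09, KKSK11], and under oblivious noise by Diakonikolas, Karmalkar, Park and Tzamos [DKPT23].

Subtracting the current value of a ratio is Dinkelbach's device from fractional programming [Din67]. Our gradient inequality is a weighted form of quasar-convexity [HMR18, HSS20]. A related condition with unknown block weights appears in [DYLF24]. The convexity and entropy representation of $W_s$ are known (see, e.g., [FMPS20]).

## 2 Preliminaries

**Basic Notation.** Logarithms are natural, and $a_+=\max\{a,0\}$. We write $u\preceq s$ if $u$ is $s$ or a descendant of $s$. Sums indexed by $u$ or $s$ range over nests. The running times of our algorithms count arithmetic operations, comparisons, and evaluations of $\exp$, $\log$ and square roots.

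For a failure probability $\delta\in(0,1]$, set
$$M=2R+\log m,\qquad G=2K\kappa^2M,\qquad D=2R+K,\qquad \rho=\min\{\kappa,3K\},$$
$$\Delta=1+K+p\log(3nGD)+\log(3/\delta).$$
Since $K<m$, we have $\Delta=O(p\log(nmR\kappa)+\log(1/\delta))$.

**Losses at a Nest.** For an observation $(z,y)$ with $y\preceq s$, let $\ell_s(\theta)=-\log P_\theta(c\mid s,z)$, where $c$ is the child of $s$ with $y\preceq c$. If $y\not\preceq s$, let $\ell_s(\theta)=0$. Let $L_s$ be the sum of $\ell_s$ over the observations, so that $L=\sum_sL_s$.

**Basic Technical Facts.** Appendix B proves the next three facts.

**Fact 2.1.**

1. For every context, each $W_s$ is a smooth convex function on $\Theta$.
2. On $\Theta$ we have $0\le\ell_s\le\kappa M$ and $\sum_s\|\nabla\ell_s\|_2\le G$.
3. The set $\Theta$ is convex, has diameter at most $D$, and contains a ball of radius $1/(4K)$.

**Fact 2.2.** For $(\beta,\lambda)\in\Theta$, put $\omega_r=1$ and $\omega_s=1/\lambda_s-1/\lambda_{\mathrm{parent}(s)}$ for $s\ne r$. Then $0\le\omega_s\le\kappa$. For any numbers or vectors $a_u$,
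$$\sum_s\omega_s\sum_{u\preceq s}a_u=\sum_u\frac{a_u}{\lambda_u}.$$

**Fact 2.3.** Let $d\ge1$, $K\ge2$, $R\ge\sqrt d$ and $n\ge p$. There are a tree and a context distribution for which every estimator $\widehat P$ satisfies $\sup_{\theta^*\in\Theta}\mathbf E\,h^2(P_{\theta^*},\widehat P)=\Omega(p/n)$.

## 3 Nested Logit Estimation via Cutting Planes

All statements in Sections 3 and 4 are deterministic and hold for every data set.

### 3.1 A Separating Direction

For a nest $s$ and a point $\theta=(\beta,\lambda)$, define
$$H_s(\theta)=\sum_{u\preceq s}\lambda_u\nabla L_u(\theta).$$
By Fact 2.1, $\|H_s(\theta)\|_2\le nG$.

**Lemma 3.1 (Separating Hyperplane).** For every nest $s$ and all $\theta,\theta'\in\Theta$,
$$H_s(\theta)\cdot(\theta-\theta')\ \ge\ \sum_{u\preceq s}\lambda'_u\big(L_u(\theta)-L_u(\theta')\big).$$

*Proof.* Consider an observation with $y\preceq s$, and let $s=u_0,u_1,\dots,u_k=y$ be the path from $s$ to $y$. Among the nests $u\preceq s$, only $u_0,\dots,u_{k-1}$ can have nonzero loss. At the parameter $\theta'$, these losses satisfy $\lambda'_{u_t}\ell_{u_t}=W_{u_t}-W_{u_{t+1}}$. Summing along the path and then over observations gives
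$$\sum_{u\preceq s}\lambda'_uL_u(\theta')=\sum_{i:\,y_i\preceq s}\big(W_s(\theta';z_i)-\beta'\cdot x_{i,y_i}\big).$$
The right side is convex in $\theta'$ by Fact 2.1.

Now fix $\theta$, and define
$$\Psi(\theta')=\sum_{u\preceq s}\lambda'_u\big(L_u(\theta')-L_u(\theta)\big).$$
This differs from the preceding function by an affine function of $\theta'$, so it is convex. Clearly $\Psi(\theta)=0$. The product rule gives $\nabla\Psi(\theta)=H_s(\theta)$, because each difference in parentheses vanishes at $\theta'=\theta$. Convexity now yields $\Psi(\theta')\ge H_s(\theta)\cdot(\theta'-\theta)$, which is the claim. ∎

**Corollary 3.2 (Gradient Inequality).** For all $\theta,\theta'\in\Theta$,
$$\nabla L(\theta)\cdot(\theta-\theta')\ \ge\ \sum_u\frac{\lambda'_u}{\lambda_u}\big(L_u(\theta)-L_u(\theta')\big).$$

*Proof.* Multiply the inequality of Lemma 3.1 by the weight $\omega_s\ge0$ associated with $\theta$. Sum over $s$ and apply Fact 2.2 to both sides. ∎

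### 3.2 Reduction to the Ellipsoid Method

Fix $\eta\in(0,1]$. We say that $\theta$ is *$s$-good for $\theta'$* if
$$\sum_{u\preceq s}\lambda'_u\big(L_u(\theta)-L_u(\theta')\big)\le\eta.$$
The next lemma is the usual volume argument for cutting planes [GLS88, NOR10]. It is important that one list serves all competitors at once.

**Lemma 3.3 (List of Candidates).** Let $\theta\mapsto s(\theta)$ be any rule that assigns a nest to each point of $\Theta$. There is a procedure $\mathrm{List}(s(\cdot))$ that takes $T=O(p^2\log(nmR\kappa/\eta))$ ellipsoid steps and returns at most $T$ points of $\Theta$. For every $\theta'\in\Theta$, some returned point $\theta$ is $s(\theta)$-good for $\theta'$.

*Proof.* Start with the ball of radius $D$ around the point with $\beta=0$ and all $\lambda_s=1$. This ball contains $\Theta$. At each step, let $\theta$ be the center of the current ellipsoid.

- If $\theta\notin\Theta$, use a violated constraint to choose a halfspace that contains $\Theta$ and has $\theta$ on its boundary.
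- If $\theta\in\Theta$, record $\theta$ and compute $H=H_{s(\theta)}(\theta)$. Stop if $H=0$. Otherwise choose the halfspace $\{\xi:H\cdot(\theta-\xi)\ge0\}$.

Replace the ellipsoid by the smallest one containing its intersection with the chosen halfspace. This takes $O(p^2)$ operations and multiplies the volume by at most $e^{-1/(2p+2)}$ [GLS88]. Put $\tau=\eta/(nGD)$, and run for $T=\lfloor2p(p+1)\log(4KD/\tau)\rfloor+1$ steps.

Suppose that the conclusion fails for some $\theta'$. By Lemma 3.1, every recorded point has $H\cdot(\theta-\theta')>\eta$. In particular, the procedure never stops early.

Consider the set $\Theta'=(1-\tau)\theta'+\tau\Theta\subseteq\Theta$. For each $\xi\in\Theta'$ and each recorded point,
$$H\cdot(\theta-\xi)>\eta-nG\cdot\tau D=0.$$
So every ellipsoid contains $\Theta'$, and hence a ball of radius $\tau/(4K)$. By the choice of $T$, the last ellipsoid has smaller volume than such a ball. This is a contradiction. ∎

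## 4 Combining the Candidates

The algorithm first builds one list for each subtree and notes the smallest loss seen at each nest. It then builds one more list, always cutting at the nest that is furthest above its smallest loss.

> **Algorithm 1: Nested Logit Estimation**
>
> **Input:** the tree, the observations, $R$, $\kappa$, and $\varepsilon\in(0,1]$. Set $\eta=\varepsilon/(K\kappa)$.
>
> 1. For each nest $s$, run $\mathrm{List}$ with the constant rule $s$. Let $\mathcal W$ be the union of the resulting lists.
> 2. For each nest $s$, choose $\theta^s\in\arg\min_{\theta\in\mathcal W}L_s(\theta)$, and put $v_s=L_s(\theta^s)$.
> 3. Let $\mathcal W'=\mathrm{List}(s(\cdot))$, where $s(\theta)\in\arg\max_u\,(L_u(\theta)-v_u)$.
> 4. Return a minimizer $\widehat\theta$ of $L$ over $\mathcal W\cup\mathcal W'$, the number $\underline L=\sum_sv_s-\varepsilon$, and the spliced model $Q$ with parameters $(\theta^s)_s$.

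The negative log-likelihood of $Q$ is $\sum_sv_s$.

**Lemma 4.1 (Splicing).** We have $\sum_sv_s\le L^*+\varepsilon$.

*Proof.* Let $\theta'$ minimize $L$ over $\Theta$. For each nest $s$, Lemma 3.3 gives a point $\theta\in\mathcal W$ that is $s$-good for $\theta'$. Since $v_u\le L_u(\theta)$ for every $u$,
$$\sum_{u\preceq s}\lambda'_u\big(v_u-L_u(\theta')\big)\le\eta.$$
Multiply by the weight $\omega_s$ associated with $\theta'$, and sum over $s$. Fact 2.2 gives $\sum_u(v_u-L_u(\theta'))\le K\kappa\eta=\varepsilon$. ∎

To analyze $\widehat\theta$, call a vector $(b_s)_s$ a *floor* if
$$\sum_s\big(b_s-L_s(\theta)\big)_+\le\Delta\qquad\text{for all }\theta\in\Theta.$$
Lemma A.1 shows that the losses of the true choice probabilities form a floor with high probability. The algorithm does not need to know a floor.

**Lemma 4.2 (Selecting One Candidate).** Let $(b_s)_s$ be a floor, let $\theta'\in\Theta$, and put
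$$\Gamma=\sum_s\big(L_s(\theta')-b_s\big)_++\Delta+1.$$
Then $L(\widehat\theta)\le\sum_sb_s+\rho\Gamma$ and $L(\widehat\theta)-\underline L\le2K\Gamma+1$.

*Proof.* Suppose that $\theta$ is $s$-good for $\theta'$. Then
$$\begin{aligned}\sum_{u\preceq s}\lambda'_u\big(L_u(\theta)-b_u\big)_+&\le\sum_{u\preceq s}\lambda'_u\big(L_u(\theta')-b_u\big)+\eta+\sum_{u\preceq s}\lambda'_u\big(b_u-L_u(\theta)\big)_+\\&\le\lambda'_s\Gamma.\end{aligned}\tag{1}$$
The second step uses the floor property, the inequality $\lambda'_u\le\lambda'_s$ for $u\preceq s$, and $\eta\le1/\kappa\le\lambda'_s$.

First apply (1) to an $r$-good point of $\mathcal W$. Since $\lambda'_r=1$ and every $\lambda'_u\ge1/\kappa$, we obtain $L(\widehat\theta)\le\sum_sb_s+\kappa\Gamma$.

Next, keep only the term $u=s$ in (1). Every $s$-good point then satisfies $L_s(\theta)\le b_s+\Gamma$. The set $\mathcal W$ contains such a point for each $s$. Together with the floor property, this gives
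$$b_s-\Delta\le v_s\le b_s+\Gamma\qquad\text{for every nest }s.$$

Finally, Lemma 3.3 gives a point $\theta\in\mathcal W'$ that is $s$-good for $s=s(\theta)$. By the rule in Step 3, every nest $u$ satisfies
$$L_u(\theta)-v_u\le L_s(\theta)-v_s\le\Gamma+\Delta\le2\Gamma.$$
Summing over $u$ yields
$$L(\widehat\theta)\le L(\theta)\le\sum_uv_u+2K\Gamma\le\sum_ub_u+3K\Gamma.$$
Both claims follow, since $\rho=\min\{\kappa,3K\}$ and $\sum_uv_u\le\underline L+1$. ∎

## 5 Main Results

We prove the lower bound first, then the guarantees of Algorithm 1, and then the result on stationary points.

### 5.1 Hardness of Likelihood Maximization for Arbitrary Data

We use the following theorem of Berman and Karpinski [BK99]. There is a constant $\gamma>0$ such that it is NP-hard to find, in a 3-regular graph, a cut of size at least $1-\gamma$ times the maximum.

*Proof of Theorem 1.2.* Fix an integer $w\ge\max\{2,18/\gamma\}$, and put $\varepsilon_0=1/(2w^2(2w+3))$. Given a 3-regular graph on $N$ vertices, set $d=R=N$ and $\kappa=2$.

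**The data set.** The root has two leaf children. It also has one child nest for each of the $3N$ arcs $(i,j)$ obtained by directing each edge both ways. Each of these nests has two leaves. There are two kinds of observations.

- For each arc $(i,j)$, one observation offers the two leaves of its nest, with attributes $e_i/2$ and $e_j/2$. The first leaf is chosen.
- For each vertex $i$, there are $2w$ observations that offer the two leaf children of the root, with attributes $e_i$ and $0$. Each leaf is chosen $w$ times.

Thus $n=(2w+3)N$. Write $\mu_{ij}=1/\lambda_{(i,j)}\in[1,2]$ and $g(t)=\log\cosh(t/2)$, so that $0\le g(t)\le t^2/8$. The identity $\log(1+e^{-t})=\log2-t/2+g(t)$ gives
$$L(\theta)=n\log2+\sum_i2w\,g(\beta_i)-\frac14\sum_{\text{edges }\{i,j\}}(\mu_{ij}-\mu_{ji})(\beta_i-\beta_j)+\sum_{\text{arcs }(i,j)}g\Big(\frac{\mu_{ij}(\beta_i-\beta_j)}2\Big).\tag{2}$$

**From parameters to orientations.** For $|a|\le3$, let $\varphi(a)=\max_t\{at/4-2w\,g(t)\}$. This function is even. The maximizer is $t(a)=2\operatorname{artanh}(a/(4w))$, and $|a|/(2w)\le|t(a)|\le2/w$. Since $\varphi'(a)=t(a)/4$,
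$$\nu:=\varphi(3)-\varphi(1)\ge\frac1{2w}.$$

For an orientation $O$ of the graph, let $a_i\in\{\pm1,\pm3\}$ be the out-degree minus the in-degree of $i$. Let $\sigma(O)$ be the number of vertices that are sources or sinks. Define
$$F(O)=n\log2-\sum_i\varphi(a_i)=n\log2-N\varphi(1)-\nu\,\sigma(O).$$

Given $\theta$, let $O_\theta$ direct each edge away from the endpoint with larger $\beta_i$, breaking ties arbitrarily. The sum over edges in (2) is at most $\sum_{\{i,j\}}|\beta_i-\beta_j|=\sum_ia_i\beta_i$. The last sum in (2) is nonnegative. Hence $L(\theta)\ge F(O_\theta)$.

Conversely, given $O$, set $\beta_i=t(a_i)$. Set $\mu_{ij}=2$ on the arcs of $O$, and $\mu_{ij}=1$ on the other arcs. This point lies in $\Theta$. The first three terms of (2) add up to $F(O)$, and each term of the last sum is at most $2/w^2$. Hence $L^*\le F(O)+6N/w^2$.

Therefore $L(\theta)\le L^*+\varepsilon_0n$ implies
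$$\sigma(O_\theta)\ge\max_O\sigma(O)-2w\big(6N/w^2+\varepsilon_0n\big)=\max_O\sigma(O)-13N/w.$$

**From orientations to cuts.** Suppose that a maximum cut leaves $q$ edges uncut. Mark one endpoint of each of these edges. Every edge between unmarked vertices is cut. We can thus make all unmarked vertices on one side sources, and all those on the other side sinks. So $\max_O\sigma(O)\ge N-q$.

Now place the sources of $O_\theta$ on one side and its sinks on the other. All edges among these vertices are cut. Add the remaining vertices one at a time, each on the side to which it has fewer edges. Each addition creates at most one uncut edge.

The resulting cut leaves at most $N-\sigma(O_\theta)\le q+13N/w$ edges uncut. A maximum cut has at least $3N/4$ edges, so our cut is within a factor $1-18/w\ge1-\gamma$ of the maximum. ∎

### 5.2 Main Algorithmic Result

The following theorem contains Theorem 1.4, and contains Theorem 1.3 on taking $\varepsilon=1$.

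**Theorem 5.1 (Main Result).** Algorithm 1 runs in time $O\big(Kp^3(nm+p)\log(nmR\kappa/\varepsilon)\big)$ and has the following guarantees.

1. On every data set, $\underline L\le L^*$ and $-\sum_i\log Q(y_i\mid z_i)\le L^*+\varepsilon$.

2. Suppose that the observations are i.i.d., with $y\sim P_{\theta^*}(\cdot\mid z)$ for some $\theta^*\in\Theta$. With probability at least $1-\delta$,
$$h^2(P_{\theta^*},P_{\widehat\theta})\le\frac{2\rho\Delta}n,\qquad L(\widehat\theta)-L^*\le3\rho\Delta,\qquad L(\widehat\theta)-\underline L\le5K\Delta.$$

3. Suppose that the observations are i.i.d., with $y\sim\pi(\cdot\mid z)$ for an arbitrary distribution $\pi$ on the menu. Let $\mathrm{OPT}=\min_{\theta\in\Theta}\mathbf E_z\mathrm{KL}(\pi\,\|\,P_\theta)$. With probability at least $1-\delta$,
$$\mathbf E_z\mathrm{KL}(\pi\,\|\,Q)\le\mathrm{OPT}+4K\kappa M\sqrt{\Delta/n}+\varepsilon/n.$$
Moreover, with $\Delta$ evaluated at $\delta=1/n$,
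$$\mathbf E\,h^2(\pi,P_{\widehat\theta})\le\frac\rho2\,\mathrm{OPT}+\frac{3\rho\Delta}n.$$

*Proof.* The algorithm calls $\mathrm{List}$ $K+1$ times. At each step, the recursion (3) in Appendix B computes all $L_u$ and $\nabla L_u$ in time $O(nmp)$. This gives the running time. Part 1 is Lemma 4.1.

For Part 2, work on the event of Lemma A.1, so that $b_s=L_s(\theta^*)$ is a floor. Apply Lemma 4.2 with $\theta'=\theta^*$, for which $\Gamma=\Delta+1\le2\Delta$. We get $L(\widehat\theta)-L(\theta^*)\le2\rho\Delta$, together with the third bound. Lemma A.1(b) then gives the first bound. The floor property implies $L^*\ge L(\theta^*)-\Delta$, which gives the second.

For Part 3, let $\theta'$ attain $\mathrm{OPT}$, and again work on the event of Lemma A.1. Part 1 gives $\sum_sL_s(\theta^s)\le\sum_sL_s(\theta')+\varepsilon$. Applying Lemma A.1(c) to these $2K$ terms proves the bound for $Q$.

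For the last bound, let $b_s$ be as in Lemma A.1, and put $X=L(\theta')-\sum_sb_s$. The floor property gives $\sum_s(L_s(\theta')-b_s)_+\le X+\Delta$. By Lemma 4.2 and Lemma A.1(b),
$$n\,h^2(\pi,P_{\widehat\theta})\le\frac\rho2\,(X_++2\Delta+1)+\Delta.$$
We have $\mathbf EX=n\,\mathrm{OPT}$ and $\mathbf Ee^{-X}\le1$. Since $X_+\le X+e^{-X}$, it follows that $\mathbf EX_+\le n\,\mathrm{OPT}+1$. The failure event has probability at most $1/n$, and $h^2\le1$ always. Taking expectations and using $1+\rho+\rho\Delta+\Delta\le3\rho\Delta$ completes the proof. ∎

**Remark 5.2.** The same proof applies when $\Theta$ is replaced by a closed convex subset, for example one with box constraints or with several nests sharing a dissimilarity. We need a point of the subset, its affine hull, a separation oracle, and a lower bound on its inradius within that hull. Only the running time changes, and it depends logarithmically on that lower bound.

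### 5.3 Stationary Points of the Likelihood

*Proof of Theorem 1.5.* Put $\bar L_s=\mathbf E\ell_s$ and $\bar L=\sum_s\bar L_s$. For every nest $s$,
$$\bar L_s(\theta)-\bar L_s(\theta^*)=\mathbf E_z\Big[P_{\theta^*}(y\preceq s\mid z)\,\mathrm{KL}\big(P_{\theta^*}(\cdot\mid s,z)\,\|\,P_\theta(\cdot\mid s,z)\big)\Big]\ge0.$$
Apply Corollary 3.2 to a single observation, with $\theta'=\theta^*$, and take expectations. The gradients are bounded, so they commute with the expectation. Since $\lambda^*_s/\lambda_s\ge1/\kappa$,
$$\nabla\bar L(\theta)\cdot(\theta-\theta^*)\ge\frac1\kappa\big(\bar L(\theta)-\bar L(\theta^*)\big).$$
At a stationary point the left side is nonpositive. Such a point therefore attains the minimum value $\bar L(\theta^*)$.

Now let $\theta$ be stationary for $L$, and work on the event of Lemma A.1. Put $a_s=L_s(\theta)-L_s(\theta^*)$. Corollary 3.2 gives $\sum_s(\lambda^*_s/\lambda_s)a_s\le0$, where every weight lies in $[1/\kappa,\kappa]$. Hence
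$$L(\theta)-L(\theta^*)\le\sum_s(a_s)_+\le\kappa^2\sum_s(-a_s)_+\le\kappa^2\Delta.$$
Lemma A.1(b) yields $h^2(P_{\theta^*},P_\theta)\le\kappa^2\Delta/n$. ∎

Under the classical regularity conditions, it follows that the exact maximum likelihood estimate is eventually the only stationary point.

**Corollary 5.3.** Fix the tree, $\Theta$, the context distribution and $\theta^*\in\Theta$. Suppose that $h^2(P_{\theta^*},P_\theta)>0$ for all $\theta\in\Theta\setminus\{\theta^*\}$, and that the Fisher information $\nabla^2\bar L(\theta^*)$ is positive definite. With probability tending to one as $n\to\infty$, the function $L$ has exactly one stationary point in $\Theta$.

*Proof.* By compactness, the derivatives of each $\ell_s$ up to order three are bounded uniformly over parameters and observations. The uniform law of large numbers shows that $\nabla^2L/n$ converges uniformly to $\nabla^2\bar L$. Thus there is an open ball $B$ around $\theta^*$ such that, with probability tending to one, $\nabla^2L$ is positive definite on $B\cap\Theta$.

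On the compact set $\Theta\setminus B$, the continuous function $h^2(P_{\theta^*},P_\theta)$ is bounded away from zero. Theorem 1.5, with $\delta=1/n$, therefore places all stationary points in $B$ with probability tending to one.

Any two stationary points satisfy $(\nabla L(\theta)-\nabla L(\theta'))\cdot(\theta-\theta')\le0$, so they coincide by strict convexity. A minimizer of $L$ exists and is stationary. ∎

## References

[ABJ20] Y. M. Aboutaleb, M. Ben-Akiva, and P. Jaillet. Learning structure in nested logit models. arXiv:2008.08048, 2020.

[Ame78] T. Amemiya. On a two-step estimation of a multivariate logit model. *Journal of Econometrics*, 1978.

[Ber94] S. T. Berry. Estimating discrete-choice models of product differentiation. *RAND Journal of Economics*, 1994.

[BK99] P. Berman and M. Karpinski. On some tighter inapproximability results. In *ICALP*, 1999.

[BS89] D. Brownstone and K. A. Small. Efficient estimation of nested logit models. *Journal of Business & Economic Statistics*, 1989.

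[Din67] W. Dinkelbach. On nonlinear fractional programming. *Management Science*, 1967.

[DK93] C. F. Daganzo and M. Kusnic. Two properties of the nested logit model. *Transportation Science*, 27(4):395–400, 1993.

[DKPT23] I. Diakonikolas, S. Karmalkar, J. Park, and C. Tzamos. Distribution-independent regression for generalized linear models with oblivious corruptions. arXiv:2309.11657, 2023.

[DYLF24] S. Ding, L. Yang, L. Luo, and C. Fang. Optimizing over multiple distributions under generalized quasar-convexity condition. arXiv:2407.14839, 2024.

[DZ78] A. Daly and S. Zachary. Improved multiple choice models. In *Determinants of Travel Choice*, 1978.

[FMPS20] M. Fosgerau, E. Melo, A. de Palma, and M. Shum. Discrete choice and rational inattention: A general equivalence result. *International Economic Review*, 2020.

[GLS88] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

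[HMR18] M. Hardt, T. Ma, and B. Recht. Gradient descent learns linear dynamical systems. *JMLR*, 2018.

[HSS20] O. Hinder, A. Sidford, and N. Sohoni. Near-optimal methods for minimizing star-convex functions and beyond. In *COLT*, 2020.

[KKSK11] S. M. Kakade, V. Kanade, O. Shamir, and A. Kalai. Efficient learning of generalized linear and single index models with isotonic regression. In *NeurIPS*, 2011.

[KS09] A. T. Kalai and R. Sastry. The Isotron algorithm: High-dimensional isotonic regression. In *COLT*, 2009.

[LYL26] X. Lin, Y. Yin, and T. Liu. Fenchel–Young estimators of perturbed utility models. arXiv:2602.21376, 2026.

[McF78] D. McFadden. Modelling the choice of residential location. In *Spatial Interaction Theory and Planning Models*, 1978.

[McF81] D. McFadden. Econometric models of probabilistic choice. In *Structural Analysis of Discrete Data with Econometric Applications*, 1981.

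[NOR10] A. Nemirovski, S. Onn, and U. G. Rothblum. Accuracy certificates for computational problems with convex structure. *Mathematics of Operations Research*, 2010.

[PM26] H. G. Pham and T. Mai. Globally optimal estimation of nested logit models. arXiv:2610.25038, 2026.

[PMH25] H. G. Pham, T. Mai, and M. H. Hoang. On the estimation of multinomial logit and nested logit models: A conic optimization approach. arXiv:2509.01562, 2025.

[Tra09] K. E. Train. *Discrete Choice Methods with Simulation*, 2nd edition. Cambridge University Press, 2009.

[Tsy09] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[Wil77] H. C. W. L. Williams. On the formation of travel demand models and economic evaluation measures of user benefit. *Environment and Planning A*, 1977.

[YMZ26] X. Yu, W. Ma, and M. Zhao. Experimental assortments for choice estimation and nest identification. arXiv:2602.16137, 2026.

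[Zha06] T. Zhang. From ε-entropy to KL-entropy: Analysis of minimum information complexity density estimation. *Annals of Statistics*, 2006.

## A Concentration

Let the observations be i.i.d., with $y\sim\pi(\cdot\mid z)$. Any such $\pi$ is generated by a walk on the tree, with
$$\pi(c\mid s,z)=\frac{\pi(y\preceq c\mid z)}{\pi(y\preceq s\mid z)}.$$
When the denominator is zero, use the uniform distribution on the remaining children.

Define $b_s$ in the same way as $L_s$, with these probabilities in place of $P_\theta$, and put $b=\sum_sb_s$. These quantities are finite almost surely. If $\pi=P_{\theta^*}$, then $b_s=L_s(\theta^*)$. Part (b) of the next lemma is a standard likelihood bound (see [Zha06]).

**Lemma A.1.** With probability at least $1-\delta$, the following hold for all $\theta\in\Theta$.

(a) $\sum_s(b_s-L_s(\theta))_+\le\Delta$.

(b) $n\,h^2(\pi,P_\theta)\le\frac12(L(\theta)-b)+\Delta$.

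(c) $|L_s(\theta)/n-\mathbf E\ell_s(\theta)|\le2\kappa M\sqrt{\Delta/n}$ for every nest $s$.

*Proof.* Let $\mathcal C$ be a maximal $1/(nG)$-separated subset of $\Theta$. A volume comparison gives $|\mathcal C|\le(3nGD)^p$. Therefore
$$2^K|\mathcal C|\,e^{-(\Delta-1)}\le\delta/3.$$
By Fact 2.1, each $\theta\in\Theta$ has a point $\tilde\theta\in\mathcal C$ such that $\sum_s|\ell_s(\theta)-\ell_s(\tilde\theta)|\le1/n$ for every observation. We show that each part fails with probability at most $\delta/3$.

(a) Fix $\tilde\theta\in\mathcal C$ and a set $S$ of nests. Let $\widetilde P$ be the law of the walk that follows $P_{\tilde\theta}$ at the nests in $S$ and follows $\pi$ elsewhere. Almost surely,
$$\exp\Big(\sum_{s\in S}\big(b_s-L_s(\tilde\theta)\big)\Big)=\prod_{i=1}^n\frac{\widetilde P(y_i\mid z_i)}{\pi(y_i\mid z_i)}.$$
The right side has expectation at most one. By Markov's inequality and a union bound, the exponent is at most $\Delta-1$ for all $\tilde\theta$ and $S$, except with probability $\delta/3$. Replacing $\tilde\theta$ by $\theta$ adds at most one. Now take $S=\{s:b_s>L_s(\theta)\}$.

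(b) For $\tilde\theta\in\mathcal C$,
$$\mathbf E\exp\Big(-\tfrac12\big(L(\tilde\theta)-b\big)\Big)=\big(1-h^2(\pi,P_{\tilde\theta})\big)^n\le e^{-nh^2(\pi,P_{\tilde\theta})}.$$
Markov's inequality and a union bound give (b) on $\mathcal C$, with $\Delta-1$ in place of $\Delta$. Passing to $\theta$ changes $L/2$ by at most $1/2$. Also $P_\theta\ge e^{-1/n}P_{\tilde\theta}$ pointwise, so $h^2(\pi,P_\theta)\le h^2(\pi,P_{\tilde\theta})+1/(2n)$.

(c) Since $0\le\ell_s\le\kappa M$, Hoeffding's inequality bounds all the deviations on $\mathcal C$ by $\kappa M\sqrt{\Delta/(2n)}$, except with probability $2K|\mathcal C|e^{-\Delta}\le\delta/3$. Passing to $\theta$ adds at most $2/n\le\kappa M\sqrt{\Delta/n}$. ∎

## B Proofs of Basic Facts

*Proof of Fact 2.1.* Write $\mathrm{Ent}$ for Shannon entropy. For $\lambda>0$,
$$\lambda\log\sum_ce^{a_c/\lambda}=\max_q\{q\cdot a+\lambda\,\mathrm{Ent}(q)\},$$
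where $q$ ranges over probability vectors. This smooth function is jointly convex in $(a,\lambda)$ and nondecreasing in each $a_c$. Part 1 follows by induction from the leaves.

For Part 2, fix a context and let $E_s=\mathrm{Ent}(P_\theta(\cdot\mid s,z))$. The maximizer above is $q=P_\theta(\cdot\mid s,z)$, so
$$W_s=\sum_cP_\theta(c\mid s,z)\,W_c+\lambda_sE_s,\qquad\nabla W_s=\sum_cP_\theta(c\mid s,z)\,\nabla W_c+E_s\nabla\lambda_s.\tag{3}$$

Consider the walk started at $s$. Let $\bar x$ be the expected attribute vector of its final leaf, and let $\alpha_u$ be its probability of visiting $u$. Unrolling (3) gives
$$W_s=\beta\cdot\bar x+\sum_{u\preceq s}\lambda_u\alpha_uE_u,\qquad\nabla_\beta W_s=\bar x,\qquad\frac{\partial W_s}{\partial\lambda_u}=\alpha_uE_u.$$
By the chain rule for entropy, $\sum_u\alpha_uE_u$ is the entropy of the final leaf, which is at most $\log m$. Hence $-R\le W_s\le R+\log m$ and $\|\nabla W_s\|_2\le1+\log m\le M$. The same bounds hold at the leaves.

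When $y\preceq s$, we have $\ell_s=(W_s-W_c)/\lambda_s\ge0$. It follows that $\ell_s\le\kappa M$ and $\|\nabla\ell_s\|_2\le2\kappa M+\kappa^2M\le2\kappa^2M$. Summing over the nests proves Part 2.

For Part 3, convexity and the diameter bound are immediate. Consider the point with $\beta=0$ and $\lambda_s=1-\mathrm{depth}(s)/(2K)$. Every nest has depth at most $K-1$. Any perturbation of norm at most $1/(4K)$ therefore preserves all the constraints. ∎

*Proof of Fact 2.2.* The bounds on $\omega_s$ follow from the constraints defining $\Theta$. The coefficient of $a_u$ on the left side is the sum of $\omega_s$ over the path from the root to $u$. This sum telescopes to $1/\lambda_u$. ∎

*Proof of Fact 2.3.* Let the root have two leaf children and $K-1$ child nests with two leaves each. Choose the context uniformly from the following $p$ possibilities.

- For each $i\le d$, offer the two leaf children of the root, with attributes $e_i$ and $0$. The first is chosen with probability $1/(1+e^{-\beta_i})$.
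- For each nest $s\ne r$, offer the two leaves of $s$ and one leaf child of the root, all with attribute zero. The child of the root is chosen with probability $1/(1+2^{\lambda_s})$, and the other two leaves are equally likely.

As the $\beta_i$ range over $[-1,1]$ and the $\lambda_s$ range over $[1/2,1]$, these $p$ probabilities independently cover $[1/3,2/5]$. Set each of them to $11/30\pm c\sqrt{p/n}$, for a small absolute constant $c$.

Changing one sign changes the law of the sample by $O(c^2)$ in KL divergence. By Assouad's lemma [Tsy09], every estimator has worst-case average squared error $\Omega(p/n)$ on these probabilities. In each context, the squared Hellinger distance is at least half the squared total variation distance, and hence at least half the squared error on the corresponding probability. ∎
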